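\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ho}{H_\circ}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Asl}{Asl}

\begin{document}

\title[Aging in the Quantum Random Energy Model]{Aging of the Davies dynamics on the Quantum Random Energy Model}
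\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Random Energy Model in a transverse field, with every spin weakly coupled to a heat bath. In an explicit part of the glass phase, which borders its whole first-order boundary, we prove that the Davies dynamics started from the paramagnetic state ages. On a range of exponential time scales, its two-time correlation function converges to a generalized arcsine law. We compute the index of this law, which depends on the field, and the exact exponential rate of the thermalization time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relaxation of a quantum spin glass in contact with a heat bath. We ask whether such a system ages on the time scales on which it crosses extensive energy barriers, and whether the arcsine law, which governs this regime in classical models, survives quantum tunnelling. We answer both questions affirmatively for the Quantum Random Energy Model (QREM), in a part of its glass phase described below.

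A system ages if its two-time correlations depend on the ratio of the two times rather than on their difference. Bouchaud's trap model \cite{B92} explains this by a renewal process with heavy-tailed waiting times. For the classical REM this picture has been derived from the microscopic dynamics, first for random hopping rates \cite{BBG03,BC08} and later for Metropolis rates. In the latter case \v Cern\'y and Wassmer \cite{CW17} proved convergence of the clock process, and Gayrard \cite{Gay19} obtained the limit of a correlation function.

For quantum spin glasses coupled to a bath, aging was predicted by Cugliandolo and Lozano \cite{CL98}; see also \cite{BP02}. These computations are not rigorous, and they take the infinite-volume limit first, so that extensive barriers are never crossed. The mathematical literature on quantum thermalization deals mostly with mixing times. Detailed results are available for mean-field models with a large symmetry group \cite{BBLRS26,ELRS26}. For the QREM, the phase diagram predicted in \cite{Gol90} and the bottom of the spectrum were established by Manai and Warzel \cite{MW20,MW23}. The work closest to ours is that of De Palma and Mingione \cite{DM26}, who show that in the glass phase the Davies dynamics of the QREM needs an exponentially long time to mix. Here we describe what the system does during that time. To our knowledge, activated aging has not been proved before for any quantum spin glass.

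\medskip

We now define the model. Let $\HH_N=\{-1,1\}^N$, and let $U(x)$, $x\in\HH_N$, be i.i.d.\ centred Gaussian variables of variance $N$, with law $\PP$. On $\ell^2(\HH_N)$ we have the Pauli operators $\sigma_i^1,\sigma_i^2,\sigma_i^3$, $i\le N$, where $\sigma_i^1$ flips the $i$-th coordinate and $\sigma_i^3$ multiplies by it. A sum over $\sigma$ always runs over these $3N$ operators. For $\Gamma>0$ set
\[
H=U+\Gamma A,\qquad A=\sum_{i=1}^N\sigma_i^1 .
\]
The Hamiltonian of the QREM is $-H$, and its Gibbs state is $\rho_{\rm eq}=e^{\beta H}/\tr e^{\beta H}$. Let $(\psi_j)$ be a real orthonormal eigenbasis of $H$, with eigenvalues $\lambda_j$. The Davies generator \cite{Dav74} is
\begin{align*}
\cL(\rho)&=i[H,\rho]+\sum_{\sigma}\sum_\omega\gamma(\omega)\Big(\sigma_\omega\rho\,\sigma_\omega^*-\tfrac12\{\sigma_\omega^*\sigma_\omega,\rho\}\Big),\\
\sigma_\omega&=\sum_{\lambda_k-\lambda_j=\omega}\ip{\psi_k}{\sigma\psi_j}\kb{\psi_k}{\psi_j}.
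\end{align*}
We assume that $\gamma$ is positive and continuous, that $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$, and that $\gamma(\omega)\to1$ as $\omega\to+\infty$. This includes the Metropolis rates $1\wedge e^{\beta\omega}$ and the Glauber rates $(1+e^{-\beta\omega})^{-1}$.

The system is quenched from infinite field, that is, $\rho_t=e^{t\cL}(\kb\Omega\Omega)$, where $\Omega$ is the constant unit vector. We measure all the $\sigma_i^3$ at time $t$ and again at time $t'>t$. The two outcomes agree with probability
\[
\Pi_N(t,t')=\sum_{x\in\HH_N}\ip{\delta_x}{\rho_t\delta_x}\,\ip{\delta_x}{e^{(t'-t)\cL}(\kb{\delta_x}{\delta_x})\delta_x}.
\]

Let $\beta_c=\sqrt{2\log2}$ and $p=\log\cosh(\beta\Gamma)$. By \cite{MW20}, the glass phase is the region
\begin{equation}\label{e:glass}
\beta>\beta_c,\qquad p<\beta\beta_c-\log2 .
\end{equation}
We need one more condition. Let $h(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$ and, with the convention $0\log0=0$,
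\begin{align*}
\ell(s,\delta)&=(1-\delta)\log\cosh(\Gamma s)+\delta\log\sinh(\Gamma s),\\
\Phi(u,\delta,s,s')&=h(\delta)-\tfrac12u^2+(\beta-s-s')u+\ell(s,\delta)+\ell(s',\delta).
\end{align*}
We assume that
\begin{equation}\label{e:H}
\Phi(u,\delta,s,s')<p\quad\text{whenever } 0<u\le\beta_c,\ \ h(\delta)\ge\tfrac12u^2,\ \ s,s'\ge0,\ \ s+s'\le\beta .
\end{equation}
Finally, let $\Asl_\alpha(z)=\frac{\sin\pi\alpha}{\pi}\int_0^zv^{\alpha-1}(1-v)^{-\alpha}dv$.

\begin{theorem}\label{t:main}
Assume \eqref{e:glass} and \eqref{e:H}. There is $\alpha_0\in(0,\beta_c/\beta)$ such that the following limits hold in $\PP$-probability as $N\to\infty$.
\begin{enumerate}[(i)]
\item Let $\alpha\in(\alpha_0,\beta_c/\beta)$, and let $t_N$ be any deterministic sequence with $N^{-1}\log t_N\to\alpha\beta^2-p$. Then $N^{-1}\tr(H\rho_{t_N})\to\alpha\beta$, and for every $\theta>0$,
\[
\Pi_N\big(t_N,(1+\theta)t_N\big)\longrightarrow\Asl_\alpha\Big(\frac1{1+\theta}\Big).
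\]
\item For $t=e^{rN}$, the distance $\frac12\|\rho_t-\rho_{\rm eq}\|_1$ tends to $1$ if $r<\beta\beta_c-p$, and to $0$ if $r>\beta\beta_c-p$.
\end{enumerate}
\end{theorem}

\noindent Some comments on the statement are in order.

1. We show in Appendix~\ref{s:app} that \eqref{e:H} holds as soon as
\begin{equation}\label{e:suff}
p>\max\Big\{\beta\sqrt{\log2}-\tfrac12\log2,\ \max_{0\le u\le\beta_c}(\beta u-u^2)\Big\}.
\end{equation}
The right-hand side is smaller than $\beta\beta_c-\log2$. Hence, for every $\beta>\beta_c$, the theorem applies to an interval of fields that ends at the first-order transition. For $\beta=2$ it covers all $\Gamma\ge1$ in the glass phase, which ends at $\Gamma\approx1.17$. For $\beta\ge3.1$, condition \eqref{e:suff} reads $p>\beta\beta_c-2\log2$.

\smallskip
2. In the classical REM the aging index at time $e^{rN}$ is $r/\beta^2$ \cite{CW17,Gay19}, and the relaxation time is $e^{\beta\beta_cN+o(N)}$ \cite{FIKP98}. The field replaces $r$ by $r+p$. The reason is that a deep trap no longer decays by climbing to energy zero. It tunnels, with the help of the bath, into the metastable quantum paramagnet.

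\smallskip
3. The function $\Phi$ is the exponent of a competing process, a hop to a trap of depth $uN$ at distance $\delta N$. Condition \eqref{e:H} says that this process is slower. For weak fields it fails. We then expect variable range hopping to change the exponents, and we prove nothing in that regime.

\smallskip
4. By part (ii), the range of time scales in (i) extends all the way to equilibration. We have not tried to optimize its lower end $\alpha_0$. Part (ii) gives matching bounds for the initial state $\Omega$. For the worst-case mixing time it gives a lower bound only.

\medskip

Let us describe the proof. The populations of the eigenstates evolve as a reversible Markov chain. Its rates are matrix elements between eigenvectors, and most of these eigenvectors are out of reach: at the energies where a decaying trap lands, paramagnetic states may hybridize with exponentially many shallower traps. We never look at such eigenvectors individually.

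First, a function of the eigenstates with small Dirichlet form defines an operator that almost commutes with the Pauli operators on the paramagnetic subspace. We show that it is almost scalar there. This takes the place of a mixing time estimate.

Second, the exit rate of a deep trap is essentially the squared norm of a vector evolved in imaginary time $\beta/2$. It can therefore be estimated by sums over paths with positive weights, as in the parabolic Anderson model \cite{AGH20}.

Third, we use the quasi-annealed averaging of \cite{CW17}: we condition on everything except the depths of the deep traps, and normalize by a random constant that is known only to exponential order. In \cite{CW17} the underlying fast chain does not depend on these depths. Here every rate does, and we show that the total conductance of a deep trap depends on them only weakly. The arcsine law then follows from the scheme of \cite{BC08}.

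Section~\ref{s:def} introduces the Markov chain and the deep traps, and Section~\ref{s:mix} treats the paramagnetic states. Path estimates are proved in Section~\ref{s:kernel} and applied to the exit rates in Section~\ref{s:exit}. We average over the depths in Section~\ref{s:tail}, study the clock process in Section~\ref{s:clock}, and return to the quantum state in Section~\ref{s:end}.

\section{Definitions and notation}\label{s:def}

We write $d(x,y)$ for the Hamming distance, and $x\sim y$ if $d(x,y)=1$. An event holds with high probability (w.h.p.) if its $\PP$-probability tends to one. The constants $c,C$ may depend on all parameters that are kept fixed as $N\to\infty$.

For $\Lambda\subset\HH_N$, let $H_\Lambda$ be the restriction of the matrix $H$ to $\Lambda$. Vectors on $\Lambda$ are extended by zero. The matrix $e^{tH_\Lambda}$ has non-negative entries for $t\ge0$, and
\[
e^{s\Gamma A}(x,y)=e^{N\ell(s,d(x,y)/N)}.
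\]

Almost surely, the differences $\lambda_j-\lambda_k$, $j\ne k$, are all distinct. Indeed, the product of their squared pairwise differences is symmetric in the eigenvalues, hence a polynomial in $U$, and it is non-zero when the values of $U$ are a large constant times distinct powers of $3$. Consequently each $\kb{\psi_j}{\psi_k}$, $j\neq k$, is an eigenvector of $\cL$. Moreover, $\ip{\psi_j}{\rho_t\psi_j}$ is the law at time $t$ of a Markov chain $X$ with initial law $\nu_0(j)=\ip{\psi_j}\Omega^2$ and jump rates
\[
\gamma(\lambda_k-\lambda_j)K_{jk},\qquad K_{jk}=\sum_\sigma|\ip{\psi_k}{\sigma\psi_j}|^2,\quad j\ne k.
\]
The chain is irreducible, because only scalars commute with all Pauli operators. It is reversible for the weights $\tau_j=e^{\beta\lambda_j}$, with conductances and Dirichlet form
\[
c_{jk}=(\tau_j\wedge\tau_k)\,\gamma(|\lambda_j-\lambda_k|)\,K_{jk},\qquad
\cE(f)=\frac12\sum_{j\ne k}c_{jk}(f(j)-f(k))^2 .
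\]
Set $c_{jj}=0$ and $c_j=\sum_kc_{jk}$. The mean holding time at $j$ is $m_j=\tau_j/c_j$, and the exit law is $\nu_j(k)=c_{jk}/c_j$. We write $P_\nu$, $E_\nu$ for the law and expectation of $X$ started from $\nu$.

Let $u_0=p/\beta$ and $u_*=\Gamma\tanh(\beta\Gamma)$. Since $p>\beta\Gamma-\log2$, condition \eqref{e:glass} gives $\Gamma<\beta_c$, so that $0<u_0<u_*<\Gamma<\beta_c$. We fix a small $\eta>0$, depending only on $\beta$ and $\Gamma$, and put
\[
u_1=\sqrt{\beta_c^2-2\eta},\qquad\alpha_0=u_1/\beta .
\]
Besides the smallness required in Proposition~\ref{p:loops}, we ask that
\begin{equation}\label{e:eta}
u_1>\tfrac12(\Gamma+\beta_c),\qquad\beta u_1-\tfrac12u_1^2>p,\qquad p+\eta<\beta u_* .
\end{equation}
Given $\alpha\in(\alpha_0,\beta_c/\beta)$, let $\bar u=\alpha\beta$. Since $\beta u-u^2/2$ increases on $[0,\beta_c]$ and $\eta=\log2-u_1^2/2$, we can fix $u_2\in(u_1,\bar u)$ with
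\begin{equation}\label{e:u2}
\eta+\beta u_2<\log2+\beta\bar u-\tfrac12\bar u^2 .
\end{equation}
We define
\[
\cD=\{x:U(x)\ge u_1N\},\qquad\cS=\{x:U(x)\ge u_0N/2\},\qquad\Ho=H_{\cD^c},
\]
and call the eigenstate $j$ \emph{deep} if $\lambda_j\ge u_2N$. Let $\cG$ be the $\sigma$-algebra generated by the set $\cD$ and the values of $U$ outside it. Given $\cG$, the depths $U(x)$, $x\in\cD$, are independent Gaussians conditioned to exceed $u_1N$. By the Gaussian tail estimate, w.h.p.\ $e^{\eta N-o(N)}\le|\cD|\le e^{\eta N}$.

\begin{lemma}\label{l:basic}
W.h.p.,
\begin{equation}\label{e:good}
\|U\|\le\beta_cN,\qquad\max_x\sum_{y\sim x}U(y)^2\le CN^2,\qquad\|UA\|\le CN^{3/2}.
\end{equation}
Moreover, w.h.p.\ $H\le\beta_cN+C\sqrt N$, $\Ho\le u_1N+C\sqrt N$, and
\begin{equation}\label{e:shallow}
\sum_{j\text{ not deep}}\tau_j\le e^{(\eta+\beta u_2)N+o(N)}.
\end{equation}
\end{lemma}

\begin{proof}
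The first two bounds follow from Gaussian and $\chi^2$ tails and a union bound. The third follows from $\|UA\phi\|^2\le N\sum_x|\phi(x)|^2\sum_{y\sim x}U(y)^2$.

For the rest we use the decomposition of \cite{MW20}. Let $L=\{U\ge\varepsilon N\}$ with $\varepsilon$ small. By \eqref{e:good}, $\|\one_LA\|\le C\sqrt N/\varepsilon$, so deleting the edges that touch $L$ changes $H_\Lambda$ by $O(\sqrt N)$ in norm. What remains is the direct sum of $U$ on $\Lambda\cap L$ and an operator bounded above by the restriction of $\varepsilon N+\Gamma A$. This gives the bounds on $H$ and $\Ho$, as well as
\[
\tr e^{\beta\Ho}\le e^{C\sqrt N}\Big(\sum_{y\notin\cD}e^{\beta U(y)}+2^Ne^{(p+\beta\varepsilon)N}\Big).
\]
As $\beta>u_1$, the sum has expectation at most $e^{(\eta+\beta u_1)N}$. By \eqref{e:eta}, the second term is smaller than this for small $\varepsilon$. By interlacing, the left-hand side of \eqref{e:shallow} is at most $|\cD|e^{\beta u_2N}+\tr e^{\beta\Ho}$, and the Markov inequality concludes.
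\end{proof}

\section{Mixing properties of the paramagnetic states}\label{s:mix}

Using \eqref{e:eta}, fix $a,a_1$ with $(p+\eta)/\beta<a<a_1<u_*$, and let $P=\one\{\Gamma A\ge a_1N\}$. We call a probability measure $\nu$ on the eigenstates \emph{paramagnetic} if $\nu(j)=\ip{\psi_j}{\rho\psi_j}$ for a density matrix $\rho=P\rho P$. The initial law $\nu_0$ is an example. The next result says that functions of small Dirichlet form cannot tell such measures apart. Its proof is deterministic.

\begin{proposition}\label{p:mix}
On the event \eqref{e:good}, $|\nu(f)-\nu'(f)|=o(1)$, uniformly over paramagnetic measures $\nu,\nu'$ and over functions $0\le f\le1$ with $\cE(f)\le N^{-5}e^{\beta aN}$.
\end{proposition}

Fix a sequence of such functions and let $F=\sum_jf(j)\kb{\psi_j}{\psi_j}$. We call $B$ \emph{admissible} if $B=\chi(F)$ for a Lipschitz function $\chi:\mathbb R\to[0,1]$ that does not depend on $N$. The estimates below hold for $N\ge N_0(\chi)$, with constants independent of $\chi$.

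Let $\cN=(N-A)/2$. Then $\cN=\sum_is_i^*s_i$, where $s_i=\frac12(\sigma_i^3-i\sigma_i^2)$ lowers $\cN$ by one. Put $P_k=\one\{\cN=k\}$ and $P^r=\one\{\cN\le rN\}$. Define $r_1<r_a$ by $\Gamma(1-2r_1)=a_1$ and $\Gamma(1-2r_a)=a$, so that $P=P^{r_1}$, and fix $r_2\in(r_1,r_a)$.

\begin{lemma}\label{l:comm}
For admissible $B$, for $0\le r<r'<r_a$, and for every Pauli operator $\sigma$,
\[
\|(1-P^{r'})BP^r\|\le C_{r,r'}N^{-1/2},\qquad\|P^{r_2}[\sigma,B]P^{r_2}\|\le C/N .
\]
\end{lemma}

\begin{proof}
We use the following standard fact \cite[Section~VII.2]{Bha97}. If $M_1,M_2$ are self-adjoint and their spectra lie in two half-lines at distance $\Delta>0$, then
\begin{equation}\label{e:syl}
\|Z\|\le\|M_1Z-ZM_2\|/\Delta\qquad\text{for all }Z.
\end{equation}
Let $Q=\one\{H\ge aN\}$, and let $Q'=\one\{H\ge a'N\}$ with $a<a'<\Gamma(1-2r)$. Bounding the operator norm by the Hilbert--Schmidt norm,
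\begin{equation}\label{e:QQ}
\|Q[\sigma,B]Q\|^2\le C\operatorname{Lip}(\chi)^2e^{-\beta aN}\cE(f)\le N^{-4}.
\end{equation}
By \eqref{e:good}, $\|UP^r\|\le C\sqrt N$ and $\|[H,A]\|\le CN^{3/2}$. Hence \eqref{e:syl} yields
\begin{equation}\label{e:leak}
\|Q^\perp P^r\|\le\|Q'^\perp P^r\|\le CN^{-1/2},\qquad\|Q^\perp AQ'\|\le C\sqrt N .
\end{equation}
Since $B$ commutes with $H$,
\[
[A,B]Q'=Q[A,B]Q'+Q^\perp AQ'B-BQ^\perp AQ',
\]
and this has norm at most $C\sqrt N$. Together with \eqref{e:leak} and $\|[A,B]\|\le2N$, we get $\|[A,B]P^r\|\le C\sqrt N$. The first claim follows from \eqref{e:syl} with $Z=(1-P^{r'})BP^r$.

Now take $r=r_2$, fix $r'\in(r_2,r_a)$, and let $Z=[\sigma,B]$. As $\sigma$ changes $\cN$ by at most one, \eqref{e:leak} (with a larger $r$) and the first claim give
\[
\|Q^\perp ZP^r\|\le\|Q^\perp\sigma P^{r'}\|+\|(1-P^{r'})BP^r\|+\|Q^\perp\sigma P^r\|\le CN^{-1/2}.
\]
Taking adjoints and using \eqref{e:leak}, we also have $\|P^rQZQ^\perp\|\le CN^{-1/2}$. Finally,
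\[
P^rZP^r=P^rQZQP^r+(P^rQ^\perp)(Q^\perp ZP^r)+(P^rQZQ^\perp)(Q^\perp P^r),
\]
and each term is $O(1/N)$.
\end{proof}

Errors of size $1/N$ at each of $N$ spins add up to order one, so Lemma~\ref{l:comm} does not show directly that $B$ is almost scalar. It does give control over $\varepsilon N$ consecutive levels of $\cN$.

\begin{lemma}\label{l:levels}
There are $\varepsilon\in(0,r_2-r_1)$ and $c_0>0$ such that, for admissible $B$, the following hold.
\begin{enumerate}[(i)]
\item Every unit vector $\phi\in\Ran P^\varepsilon$ satisfies $|\ip\phi{B\phi}-\ip\Omega{B\Omega}|\le1/4$.
\item If $r\le r_2$ and $\ip\phi{B\phi}\ge1/2$ for a unit vector $\phi\in\Ran P^r$, then $\ip{\phi'}{B\phi'}\ge c_0$ for a unit vector $\phi'\in\Ran P^{(r-\varepsilon)_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\mathbb R$, $Z=B-z$ and $n_{k,l}=\|P_kZP_l\|$, with $n_{k,-1}=0$. Take unit vectors $\phi\in\Ran P_k$ and $\phi'\in\Ran P_l$, where $l\le k$ and $1\le k\le r_2N$. Then
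\[
k\ip\phi{Z\phi'}=\sum_i\ip{s_i\phi}{Zs_i\phi'}+\sum_i\ip{s_i\phi}{[s_i,B]\phi'}.
\]
We have $\sum_i\|s_i\phi\|^2=k$ and $\sum_i\|s_i\phi'\|^2=l$. By Cauchy--Schwarz and Lemma~\ref{l:comm},
\begin{equation}\label{e:rec}
n_{k,l}\le n_{k-1,l-1}+C(kN)^{-1/2}.
\end{equation}
Over $\lceil\varepsilon N\rceil$ consecutive steps the errors sum to at most $C\sqrt\varepsilon$.

For a unit vector $\phi\in\Ran P^{r_2}$, consider the $2\pi$-periodic function $q(t)=\ip{e^{it\cN}\phi}{Ze^{it\cN}\phi}$. Summing the second bound of Lemma~\ref{l:comm} over the $\sigma_i^1$ shows that $|q'|\le C$.

For (i), take $z=\ip\Omega{B\Omega}$, so that $n_{0,0}=0$. By \eqref{e:rec} and symmetry, $n_{k,l}\le C\sqrt\varepsilon$ for $k,l\le\varepsilon N$. Thus all Fourier coefficients satisfy $|\hat q_n|\le C\sqrt\varepsilon$, while $\sum_n n^2|\hat q_n|^2\le C$. It follows that $|q(0)|\le CL\sqrt\varepsilon+CL^{-1/2}$ for every $L\ge1$, which can be made smaller than $1/4$.

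For (ii), take $z=0$. Then $q\ge0$ and $q(0)\ge1/2$, so the mean of $q$ is at least a constant $2c_0>0$ that does not depend on $\varepsilon$. This mean equals $\sum_k\ip{P_k\phi}{BP_k\phi}$, so $n_{k,k}\ge2c_0$ for some $k\le rN$. For small $\varepsilon$, \eqref{e:rec} gives $n_{k',k'}\ge c_0$ at $k'=(k-\lceil\varepsilon N\rceil)_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mix}]
Suppose that the claim fails. Along a subsequence, the maximum and the minimum of $\ip\phi{F\phi}$ over unit vectors in $\Ran P$ then converge to limits $f_+>f_-$. Let $\delta=(f_+-f_-)/5$. Say that $(r,b)$ is \emph{reached} if, along this subsequence, there are unit vectors $\phi\in\Ran P^r$ with $\|\one\{F\ge b\}\phi\|$ bounded away from zero. Since $F\le1$, the pair $(r_1,f_+-\delta)$ is reached.

Suppose that $(r,b)$ is reached with $r\le r_1$, and let $\delta'>0$. Take $B=\chi(F)$ with $\chi=1$ above $b$ and $\chi=0$ below $b-\delta'$. Then $\|B\phi\|$ is bounded below, and by Lemma~\ref{l:comm} the vector $B\phi$ is within $o(1)$ of $\Ran P^{r+\varepsilon/2}$. Hence
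\begin{equation}\label{e:amp}
\text{there are unit vectors }\phi'\in\Ran P^{r+\varepsilon/2}\text{ with }\|\one\{F\ge b-\delta'\}\phi'\|\to1 .
\end{equation}
Lemma~\ref{l:levels}(ii), with $\chi=1$ above $b-\delta'$ and $\chi=0$ below $b-2\delta'$, now shows that $((r-\varepsilon/2)_+,b-2\delta')$ is reached.

We repeat this $\lceil1/\varepsilon\rceil$ times with $\delta'$ small, which brings $r$ to zero, and apply \eqref{e:amp} once more. This produces unit vectors $\phi_+\in\Ran P^\varepsilon$ asymptotically supported in $\{F\ge f_+-2\delta\}$. The same argument for $1-f$ produces unit vectors $\phi_-\in\Ran P^\varepsilon$ asymptotically supported in $\{F\le f_-+2\delta\}$. For a suitable admissible $B$ we get $\ip{\phi_+}{B\phi_+}-\ip{\phi_-}{B\phi_-}\to1$, which contradicts Lemma~\ref{l:levels}(i).
\end{proof}

\section{Bounds on the imaginary-time kernel}\label{s:kernel}

This is the only section in which \eqref{e:H} is used. Let $b_x=A\delta_x$ and
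\[
I=\big[\tfrac12(u_1+u_2)N,\,2\beta_cN\big],\qquad G(\lambda)=(\lambda-\Ho)^{-1}=\int_0^\infty e^{-\lambda t}e^{t\Ho}dt,\quad\lambda\in I.
\]
By Lemma~\ref{l:basic}, w.h.p.\ $G(\lambda)$ has non-negative entries, and $c/N\le G(\lambda)\le C/N$ as an operator.

\begin{proposition}\label{p:loops}
There are $\kappa>0$ and $t_0\in(0,\beta/2)$, depending only on $\beta$ and $\Gamma$, with the following property. Let $\eta<\kappa/7$ be small enough, and set $g=\frac12(\beta\beta_c-p)+\kappa$. Then w.h.p.\ no $x\in\cD$ has a neighbour in $\cS$, and uniformly in $x\in\cD$ and $|t-\beta|\le t_0$,
\begin{align}
\|e^{t\Ho/2}b_x\|^2&\le e^{N\log\cosh(\Gamma t)+o(N)},\label{e:up}\\
\|\one_\cS e^{t\Ho/2}b_x\|^2&\le e^{(p-\kappa)N},\label{e:S}\\
\|e^{\beta\Ho/2}b_x\|^2&\ge e^{pN-o(N)}.\label{e:low}
\end{align}
Moreover, for distinct $x,y\in\cD$, $\lambda\in I$ and $0\le s\le\beta/2$,
\begin{equation}\label{e:far}
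\ip{b_y}{e^{s\Ho}G(\lambda)b_x}\le e^{(s\beta_c-g)N}.
\end{equation}
\end{proposition}

We first show that, at the exponential scale, the only thing a path can gain from the potential is the reward for waiting.

\begin{lemma}\label{l:kernel}
Let $T,\varepsilon>0$. On the event \eqref{e:good} and for $N$ large, for all $u\in[0,\beta_c]$, $\Lambda\subset\{U\le uN\}$, $t\le T$ and $w,w'\in\Lambda$,
\[
e^{tH_\Lambda}(w,w')\le e^{\varepsilon N}\max_{0\le s\le t}e^{(t-s)uN}e^{s\Gamma A}(w,w')+e^{-N/\varepsilon}.
\]
\end{lemma}

\begin{proof}
We have the expansion
\begin{equation}\label{e:FK}
e^{tH_\Lambda}(w,w')=\sum_{n\ge0}\frac{(\Gamma t)^n}{n!}\sum_{w=w_0\sim\dots\sim w_n=w'}\mathbf E\exp\Big(\sum_{k=0}^n\Delta_kU(w_k)\Big),
\end{equation}
where the paths stay in $\Lambda$ and the $\Delta_k$ are the spacings of $n$ independent uniform points in $[0,t]$. Fix a small $z>0$ and call an index $k$ \emph{high} if $U(w_k)>zN$. By \eqref{e:good}, each vertex has at most $K=C/z^2$ neighbours with $U>zN$. Hence at most $(2N)^n(K/N)^{zN}$ paths of length $n$ from $w$ have more than $zN+1$ high indices. They contribute at most $(K/N)^{zN}e^{CN}\le e^{-N/\varepsilon}$.

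Consider a path with $j\le zN+1$ high indices, and let $R$ be the sum of the corresponding $\Delta_k$. The spacings are exchangeable, so for $0\le r<t$,
\[
\mathbf P[R>r]=\mathbf P[\operatorname{Bin}(n,r/t)<j]\le z^{-j}\big(1-(1-z)r/t\big)^n .
\]
The exponential in \eqref{e:FK} is at most $e^{zTN+uNR}$, and $\mathbf Ee^{uNR}=1+uN\int_0^te^{uNr}\mathbf P[R>r]\,dr$. Summing over these paths gives at most
\[
e^{zTN}\Big(e^{t\Gamma A}(w,w')+uNz^{-zN-1}\int_0^te^{uNr}e^{(t-(1-z)r)\Gamma A}(w,w')\,dr\Big).
\]
With $s=t-(1-z)r$ we have $r\le t-s+zT$, and the claim follows for $z$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:loops}]
Take a grid $u_0/2=v_0<\dots<v_L=u_1$ of mesh at most $\eta$. By the Markov inequality and a union bound, w.h.p., for all $x\in\cD$, $1\le d\le N$ and $l\le L$,
\begin{equation}\label{e:count}
\#\{y:d(x,y)=d,\ U(y)\ge v_lN\}\le e^{N(h(d/N)-v_l^2/2+2\eta)}.
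\end{equation}
The set is empty when the exponent is negative. For small $\eta$ this excludes neighbours in $\cS$. It also shows that distinct $x,y\in\cD$ satisfy
\begin{equation}\label{e:sep}
h(d(x,y)/N)\ge\log2-3\eta .
\end{equation}

\emph{Proof of \eqref{e:up} and \eqref{e:S}.} Expand $\ip{b_x}{e^{t\Ho}b_x}$ as in \eqref{e:FK}. Consider the paths on which the maximum of $U$ lies in $[v_lN,v_{l+1}N)$, and let $\Lambda=\{U<v_{l+1}N\}$. Splitting them at the first entrance to $\{U\ge v_lN\}$, we bound their weight by
\[
\Gamma\sum_{y\in\Lambda:\,U(y)\ge v_lN}\int_0^t\ip{b_x}{e^{rH_\Lambda}\one_\Lambda b_y}\ip{\delta_y}{e^{(t-r)H_\Lambda}b_x}\,dr .
\]
By Lemma~\ref{l:kernel} and \eqref{e:count}, up to a factor $e^{o(N)}$ and a super-exponentially small term, this is at most the maximum of
\[
\exp N\Big(h(\delta)-\tfrac12v_l^2+2\eta+(t-s-s')v_{l+1}+\ell(s,\delta_1)+\ell(s',\delta_2)\Big)
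\]
over $s+s'\le t$, $h(\delta)\ge v_l^2/2-2\eta$ and $|\delta_i-\delta|\le2/N$. The expression in brackets is upper semicontinuous. As $\eta,t_0\to0$ and $N\to\infty$, its maximum therefore has limit superior at most the maximum of $\Phi$ over the compact part $u\ge u_0/2$ of the region in \eqref{e:H}. That maximum is smaller than $p$. So, for suitable $\kappa$ and all small $\eta,t_0$, the paths that meet $\cS$ have total weight at most $e^{(p-\kappa)N}$. This proves \eqref{e:S}.

By Lemma~\ref{l:kernel}, the inequality $\ell(s,\delta)\le\log\cosh(\Gamma s)$ and convexity in $s$, the paths that avoid $\cS$ have weight at most $\exp(N\max\{tu_0/2,\log\cosh(\Gamma t)\}+o(N))$. If $t_0$ is small, $\log\cosh(\Gamma t)$ exceeds both $tu_0/2$ and $p-\kappa$. This proves \eqref{e:up}.

\emph{Proof of \eqref{e:low}.} Let $w$ be $x$ with its first coordinate flipped. We keep only the paths from $w$ to $w$ that never flip this coordinate, so that they avoid $x$. For $U=0$ and without further restriction, their total weight is $\cosh(\beta\Gamma)^{N-1}$. Normalizing gives the law of a random bridge $(W_s)_{s\le\beta}$, which makes at most $\beta\Gamma N$ jumps on average. By permutation symmetry, it visits a given vertex at distance $d$ from $w$ with probability at most $CN/\binom{N-1}d$. By \eqref{e:sep}, it hits $\cD$ with probability at most $e^{(4\eta-\log2)N+o(N)}$. Jensen's inequality for the bridge conditioned to avoid $\cD$ now gives
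\[
\log\ip{b_x}{e^{\beta\Ho}b_x}\ge pN-2\Big|\sum_y\mu_w(y)U(y)\Big|-C,
\]
where $\mu_w(y)$ is the expected time that the unconditioned bridge spends at $y$. By dominated convergence,
\[
\max_y\mu_w(y)\le\int_0^\beta\Big(\frac{\cosh(\Gamma s)\cosh(\Gamma(\beta-s))}{\cosh(\Gamma\beta)}\Big)^{N-1}ds\to0 .
\]
Thus $\sum_y\mu_w(y)U(y)$ is a centred Gaussian of variance $o(N)$. W.h.p.\ it is $o(N)$ for all $2^N$ choices of $w$.

\emph{Proof of \eqref{e:far}.} We first check that
\begin{equation}\label{e:half}
\sup_{r\ge0}\big\{(\beta-2r)\beta_c+2\ell(r,\tfrac12)\big\}<p .
\end{equation}
For $r\le\beta/2$ the expression is $\Phi(\beta_c,\frac12,r,r)$. For $r\ge\beta/2$ it is at most $p-\log2$, because $2\ell(r,\frac12)\le\log\cosh(2\Gamma r)-\log2\le p+\Gamma(2r-\beta)-\log2$ and $\Gamma<\beta_c$.

The left-hand side of \eqref{e:far} equals $\int_0^\infty e^{-\lambda t}\ip{b_y}{e^{(s+t)\Ho}b_x}dt$. Since $\lambda-\Ho\ge cN$, the part $t\ge T$ is negligible if the constant $T$ is large. By Lemma~\ref{l:kernel} with $u=u_1$, the rest is, up to a negligible term, at most
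\[
\exp N\Big(su_1+\sup_{r\ge0,\,\delta}\{\ell(r,\delta)-u_1r\}+o(1)\Big),
\]
where $|\delta-d(x,y)/N|\le2/N$. Only bounded $r$ matter, since $\ell(r,\delta)\le\Gamma r$ and $u_1>\frac12(\Gamma+\beta_c)$. As $\eta\to0$ we have $u_1\to\beta_c$, and $\delta\to1/2$ by \eqref{e:sep}. After decreasing $\kappa$, the claim follows from \eqref{e:half} and upper semicontinuity.
\end{proof}

\section{Exit rates of the deep traps}\label{s:exit}

We work on the events of Lemma~\ref{l:basic} and Proposition~\ref{p:loops}. For $x\in\cD$ and $\lambda\in I$, define
\[
\zeta_x(\lambda)=\Gamma G(\lambda)b_x,\qquad\varphi_x(\lambda)=\delta_x+\zeta_x(\lambda),\qquad\Sigma_x(\lambda)=\Gamma^2\ip{b_x}{G(\lambda)b_x}.
\]
Then $\zeta_x\ge0$, $0\le\Sigma_x\le C$ and $-\Sigma_x'=\|\zeta_x\|^2\le C/N$. Let $\hat\lambda_x$ be the zero in $I$, if there is one, of
\[
F_x(\lambda)=\lambda-\Sigma_x(\lambda)-U(x).
\]
It is unique because $F_x'\ge1$. We need the following quantitative form of the description of the low-energy states in \cite{MW23}.

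\begin{lemma}\label{l:eig}
W.h.p., every deep eigenvector $\psi$, with eigenvalue $\lambda$, has a label $x\in\cD$ such that
\begin{equation}\label{e:eig}
|\lambda-\hat\lambda_x|=o(1),\qquad\|\psi/\psi(x)-\varphi_x(\lambda)\|\le Ce^{(5\eta-g)N}.
\end{equation}
Distinct eigenvectors have distinct labels, and every $x\in\cD$ with $\hat\lambda_x\ge u_2N+1$ is a label.
\end{lemma}

\begin{proof}
Given $\cG$, the $\hat\lambda_x$ are independent and have densities bounded by a constant. Hence w.h.p.\ any two of them differ by at least $e^{-3\eta N}$.

The eigenvalue equation is equivalent to $\psi=\sum_{y\in\cD}\psi(y)\varphi_y(\lambda)$ together with
\[
F_y(\lambda)\psi(y)=\Gamma^2\sum_{z\in\cD\setminus\{y\}}\ip{b_y}{G(\lambda)b_z}\psi(z),\qquad y\in\cD .
\]
Let $x$ maximize $|\psi|$ on $\cD$. By \eqref{e:far}, the right-hand sides are at most $\varepsilon_N|\psi(x)|$ in modulus, where $\varepsilon_N=\Gamma^2e^{(\eta-g)N}=o(e^{-3\eta N})$. Thus $|F_x(\lambda)|\le\varepsilon_N$, and $|\lambda-\hat\lambda_x|\le\varepsilon_N$. For $y\ne x$, the separation of the zeros forces $|F_y(\lambda)|\ge\frac12e^{-3\eta N}$. Therefore $|\psi(y)|\le2\varepsilon_Ne^{3\eta N}|\psi(x)|$, and summing over $y$ gives \eqref{e:eig}.

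In particular, with a suitable sign, $\|\psi-\delta_x\|\le CN^{-1/2}$, so orthogonal eigenvectors have different labels. Conversely, $\|(H-\hat\lambda_x)\varphi_x(\hat\lambda_x)\|\le\varepsilon_N$, so there is an eigenvalue within $\varepsilon_N$ of $\hat\lambda_x$. If $\hat\lambda_x\ge u_2N+1$ it is deep, and by the separation its label is $x$.
\end{proof}

From now on we identify deep states with their labels. For $x\in\cD$ and $\lambda\in I$, set
\[
\chi_\sigma=\begin{cases}\one_{\cD^c}\,\sigma\varphi_x(\lambda),&\sigma=\sigma_i^1\text{ or }\sigma_i^2,\\(\sigma-x_i)\varphi_x(\lambda),&\sigma=\sigma_i^3,\end{cases}
\qquad w_\sigma=e^{\beta\Ho/2}\chi_\sigma,\qquad Y_x(\lambda)=\sum_\sigma\|w_\sigma\|^2 .
\]
The functions $Y_x$ and $\Sigma_x$ are $\cG$-measurable. The following is the main result of this section.

\begin{proposition}\label{p:exit}
W.h.p., uniformly in $x\in\cD$ and $\lambda\in I$,
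\begin{equation}\label{e:Y}
Y_x(\lambda)=e^{pN+o(N)},\qquad|\partial_\lambda\log Y_x(\lambda)|\le CN^{-1/2}.
\end{equation}
Uniformly over deep states $x$, we have $c_x=(1+o(1))Y_x(\hat\lambda_x)$, and $\nu_x$ is within $o(1)$ of a paramagnetic measure in total variation.
\end{proposition}

\begin{proof}
We drop $x$ and $\lambda$ from the notation where possible, and write $t_*=\beta/2$ and $\Theta=\|e^{t_*\Ho}\zeta\|$. By \eqref{e:up}, \eqref{e:low} and the bounds on $G$, we have $\Theta=e^{pN/2+o(N)}$. We call a quantity \emph{negligible} if it is $O(e^{-cN}\Theta)$.

\emph{Step 1: proof of \eqref{e:Y}.} The definition of $\zeta$ gives
\[
\sum_i\chi_{\sigma_i^1}=\one_{\cD^c}A\varphi=\Gamma^{-1}(\lambda-U)\zeta,
\]
which lies pointwise between $cN\zeta$ and $CN\zeta$. Also $|\chi_{\sigma_i^2}|=\chi_{\sigma_i^1}$ and $|\chi_{\sigma_i^3}|\le2\zeta$. Thus $|\chi_\sigma|\le CN\zeta$ and $\|\chi_\sigma\|\le2$. Positivity of the semigroup and Cauchy--Schwarz give
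\begin{equation}\label{e:YTheta}
cN\Theta^2\le Y\le CN^3\Theta^2 .
\end{equation}
Next, $\partial_\lambda\varphi=-G\zeta$ and $\Gamma\one_{\cD^c}AG\zeta\le(\lambda-U)G\zeta$. Hence $\sum_\sigma|\partial_\lambda\chi_\sigma|\le CNG\zeta$ pointwise. For non-negative vectors, the sum of the squared norms is at most the squared norm of the sum, so
\[
\sum_\sigma\|\partial_\lambda w_\sigma\|^2\le CN^2\|Ge^{t_*\Ho}\zeta\|^2\le C\Theta^2 .
\]
It follows that $|\partial_\lambda Y|\le C\Theta\sqrt Y\le CN^{-1/2}Y$.

\emph{Step 2: comparison of $H$ with $\Ho$.} Let now $x$ be deep and $\lambda=\lambda_x$. Put
\[
Q_x=1-\kb{\psi_x}{\psi_x},\qquad v_\sigma=e^{t_*H}Q_x\sigma\psi_x/\psi_x(x).
\]
We claim that
\begin{equation}\label{e:vw}
\|v_\sigma-Q_xw_\sigma\|\le CN^{-1/2}\Theta .
\end{equation}
Let $t_1=(\beta-t_0)/2\ge\beta/4$. By strict convexity of $\log\cosh$, we may fix $\mu',\mu$ with
\[
\frac{\log\cosh(2\Gamma t_1)}{2t_1}<\mu'<\mu<u_0 .
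\]
Consider a vector $\chi$ with $|\chi|\le CN\zeta$ and $\|\chi\|\le M$, where $M\ge1/N$. Then $\|e^{t\Ho}\chi\|\le C\|e^{t\Ho}b_x\|$. The map $t\mapsto\|e^{t\Ho}\chi\|$ is log-convex, so \eqref{e:up} at time $2t_1$ implies $\|e^{t\Ho}\chi\|\le Me^{\mu'Nt}$ for $t\le t_1$. Likewise $\|e^{t\Ho}b_x\|\le\sqrt Ne^{\mu'Nt}$. Using both at $t=s/2$ gives
\begin{equation}\label{e:k}
\int_0^{t_*}e^{-\mu Ns}|\ip{b_x}{e^{s\Ho}\chi}|\,ds\le CMN^{-1/2}.
\end{equation}
Duhamel's formula reads
\[
e^{tH}\chi=e^{t\Ho}\chi+\Gamma\sum_{y\in\cD}\int_0^t\ip{b_y}{e^{s\Ho}\chi}\,e^{(t-s)H}\delta_y\,ds .
\]
By \eqref{e:far} and Lemma~\ref{l:basic}, for $t\le t_*$ the terms $y\ne x$ have total norm at most $e^{(t\beta_c-g+\eta)N+o(N)}$. This is negligible even after multiplication by $e^{\mu N(t_*-t)}$, because $\mu<\beta_c$ and $t_*\beta_c-g=p/2-\kappa$. Since $5\eta<\kappa$, the same holds for $e^{tH}$ applied to the error in \eqref{e:eig}. Set
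\[
y_*=\max_{0\le t\le t_*}e^{\mu N(t_*-t)}\|e^{tH}Q_x\delta_x\| .
\]
Applying $Q_x$ to Duhamel's formula and using \eqref{e:k}, we get for $t\le t_*$
\begin{equation}\label{e:duh}
e^{\mu N(t_*-t)}\|Q_x(e^{tH}-e^{t\Ho})\chi\|\le CMN^{-1/2}y_*+O(e^{-cN}\Theta).
\end{equation}

We first take $\chi=\zeta$ and $M=CN^{-1/2}$. Up to the error in \eqref{e:eig}, $Q_x\delta_x=-Q_x\zeta$. Since $\|\zeta\|\le1$ and $\Theta=e^{t_*u_0N+o(N)}$, log-convexity gives $e^{\mu N(t_*-t)}\|e^{t\Ho}\zeta\|\le\Theta$. Thus $y_*\le\Theta+Cy_*/N+o(\Theta)$, and so $y_*\le2\Theta$.

We then take $\chi=\chi_\sigma$ and $M=2$. For $\sigma=\sigma_i^1$ or $\sigma_i^2$, the vector $\sigma\varphi-\chi_\sigma$ is supported on $\cD$. Its entry at $x$ has modulus at most $\|\zeta\|\le CN^{-1/2}$, and contributes at most $CN^{-1/2}y_*$ to $v_\sigma$. Its other entries are $O(e^{-gN})$ by \eqref{e:far}, and their contribution is negligible. For $\sigma=\sigma_i^3$, we have $Q_x(\sigma\varphi-\chi_\sigma)=x_iQ_x\varphi$, whose contribution is negligible by \eqref{e:eig}. Now \eqref{e:duh} at $t=t_*$ proves \eqref{e:vw}.

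\emph{Step 3: the vectors $w_\sigma$ are paramagnetic.} Let $w=w_\sigma$ and $n_\sigma=\|w\|+\Theta$. By \eqref{e:up}, $\|e^{s\Ho/2}w\|^2\le e^{N\log\cosh(\Gamma(\beta+s))+o(N)}$ for $|s|\le t_0$. The derivative of $\log\cosh(\Gamma t)$ at $t=\beta$ is $u_*$. By the exponential Chebyshev inequality, $\|\one\{|\Ho-u_*N|>\varepsilon N\}w\|$ is therefore negligible for each $\varepsilon>0$. Moreover, $\|(H-\Ho)w\|=\Gamma\|\one_\cD Aw\|\le C\sqrt N\|w\|$ by \eqref{e:good}. Hence
\begin{equation}\label{e:energy}
\|(H-u_*N)w\|=o(N)\,n_\sigma .
\end{equation}
Next,
\[
\|\one_\cS w\|\le CN\int_0^\infty e^{-\lambda t}\|\one_\cS e^{(t_*+t)\Ho}b_x\|\,dt
\]
is negligible: use \eqref{e:S} for $t\le t_0/2$, and $\lambda-\Ho\ge cN$ for larger $t$. By \eqref{e:good} and \eqref{e:energy}, the vector
\[
(u_*N-U)Uw=U(u_*N-H)w+\Gamma UAw
\]
has norm $o(N^2)n_\sigma$. Outside $\cS$ we have $u_*N-U\ge cN$. It follows that $\|Uw\|=o(N)n_\sigma$, and so $\|(\Gamma A-u_*N)w\|=o(N)n_\sigma$. As $a_1<u_*$, this gives $\|(1-P)w\|=o(n_\sigma)$. As $u_*<\Gamma$, \eqref{e:energy} gives $\|\one\{H>\Gamma N\}w\|=o(n_\sigma)$, and in particular $\|w-Q_xw\|=o(n_\sigma)$.

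\emph{Step 4: the exit law.} By \eqref{e:YTheta}, $\sum_\sigma n_\sigma^2\le CY$. Steps 2 and 3 thus give
\[
\sum_\sigma\|v_\sigma-Pw_\sigma\|^2=o(Y),\qquad\sum_\sigma\|\one\{H>\Gamma N\}v_\sigma\|^2=o(Y),
\]
and $\sum_\sigma\|Pw_\sigma\|^2=(1+o(1))Y$. For every $j$,
\[
c_{xj}=\psi_x(x)^2\Big(1\wedge\frac{\tau_x}{\tau_j}\Big)\gamma(|\lambda_x-\lambda_j|)\sum_\sigma|\ip{\psi_j}{v_\sigma}|^2 .
\]
The factor in front of the sum is bounded, and it tends to one uniformly over $\lambda_j\le\Gamma N$. Therefore
\[
\sum_j\Big|c_{xj}-\sum_\sigma|\ip{\psi_j}{Pw_\sigma}|^2\Big|=o(Y).
\]
This proves the claim on $\nu_x$, and that $c_x=(1+o(1))Y_x(\lambda_x)$. By \eqref{e:eig} and \eqref{e:Y}, we may replace $\lambda_x$ by $\hat\lambda_x$.
\end{proof}

\section{Concentration of the trapping time distribution}\label{s:tail}

Let $t_N$ be as in Theorem~\ref{t:main}(i). For $v>0$, let $\cT_v$ be the set of deep states with $m_x\ge vt_N$. We now average over the depths given $\cG$, as in \cite{CW17}.

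\begin{proposition}\label{p:tail}
There are $\cG$-measurable variables $W_N$, with $N^{-1}\log W_N\to p+\log2-\bar u^2/2$ in probability, such that for every $v>0$,
\begin{equation}\label{e:tail}
W_N^{-1}\sum_{x\in\cT_v}c_x\to v^{-\alpha}\qquad\text{in $\PP$-probability},
\end{equation}
and for every $\varepsilon>0$,
\begin{equation}\label{e:small}
\lim_{v\to0}\limsup_{N\to\infty}\PP\Big[\sum_{j\notin\cT_v}\tau_j>\varepsilon t_NW_N\Big]=0 .
\end{equation}
\end{proposition}

\begin{proof}
We condition on $\cG$ and assume that the bounds on $|\cD|$, $\Sigma_x$ and $Y_x$ hold. This is a $\cG$-measurable event of high probability. Let $\hat c_x=Y_x(\hat\lambda_x)$, $\hat\tau_x=e^{\beta\hat\lambda_x}$ and $\hat m_x=\hat\tau_x/\hat c_x$, all set to zero if $\hat\lambda_x$ does not exist. These triples are conditionally independent. By \eqref{e:Y}, there is a unique $\lambda_x^*\in I$ with $e^{\beta\lambda_x^*}=t_NY_x(\lambda_x^*)$, and $\lambda_x^*=\bar uN+o(N)$.

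The conditional density of $\hat\lambda_x$ on $I$ is
\[
\varrho_x(\lambda)=\frac{(1-\Sigma_x'(\lambda))\,e^{-(\lambda-\Sigma_x(\lambda))^2/2N}}{\sqrt{2\pi N}\,\PP[U(x)\ge u_1N]} .
\]
Uniformly in $x$ and in $\lambda=\lambda_x^*+z\in I$,
\begin{gather*}
Y_x(\lambda)=Y_x(\lambda_x^*)\,e^{o(1)z},\qquad e^{\beta\lambda}/Y_x(\lambda)=t_N\,e^{(\beta+o(1))z},\\
\varrho_x(\lambda)=(1+o(1))\,\varrho_x(\lambda_x^*)\,e^{-(\bar u+o(1))z-(1+o(1))z^2/2N}.
\end{gather*}
Define $W_N=\bar u^{-1}\sum_{x\in\cD}Y_x(\lambda_x^*)\varrho_x(\lambda_x^*)$. It has the stated growth rate, because $\varrho_x(\lambda_x^*)=e^{(u_1^2-\bar u^2)N/2+o(N)}$. Since $0<\bar u<\beta$, dominated convergence gives, with $z_v=\beta^{-1}\log v$,
\begin{align*}
\frac1{W_N}\EE\Big[\sum_x\hat c_x\one\{\hat m_x\ge vt_N\}\Bigm|\cG\Big]&\to\bar u\int_{z_v}^\infty e^{-\bar uz}dz=v^{-\alpha},\\
\frac1{t_NW_N}\EE\Big[\sum_x\hat\tau_x\one\{\hat m_x<vt_N\}\Bigm|\cG\Big]&\to\bar u\int_{-\infty}^{z_v}e^{(\beta-\bar u)z}dz=\frac{\alpha\,v^{1-\alpha}}{1-\alpha}.
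\end{align*}
Each term of the first sum is at most $e^{pN+o(N)}$, which is $o(W_N)$ because $\bar u<\beta_c$. The conditional variance of that sum is therefore $o(W_N^2)$, and the sum concentrates.

By Lemma~\ref{l:eig} and Proposition~\ref{p:exit}, the ratios $c_x/\hat c_x$, $\tau_x/\hat\tau_x$ and $m_x/\hat m_x$ tend to one uniformly over deep states. Also, every $x$ with $\hat m_x\ge vt_N/2$ labels a deep state, since $\bar u>u_2$. As $v^{-\alpha}$ is continuous, \eqref{e:tail} follows. In \eqref{e:small}, the deep states are handled by the second expectation and the Markov inequality. The other states contribute $o(t_NW_N)$, by \eqref{e:shallow} and \eqref{e:u2}.
\end{proof}

\section{Clock process of the deep traps}\label{s:clock}

We can now prove aging for the Markov chain $X$.

\begin{proposition}\label{p:aging}
In the setting of Theorem~\ref{t:main}(i), for every $\varepsilon>0$, in $\PP$-probability,
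\[
P_{\nu_0}\big[X_{t_N}=X_{(1+\theta)t_N}\big]\to\Asl_\alpha\Big(\frac1{1+\theta}\Big),\qquad
P_{\nu_0}\big[|\lambda_{X_{t_N}}-\bar uN|>\varepsilon N\big]\to0 .
\]
\end{proposition}

The renewal structure comes from the next lemma. Its proof combines Proposition~\ref{p:mix} with standard identities from the potential theory of metastability \cite{BdH15}. For a non-empty set $\cT$ of deep states, let
\[
T_\cT=\inf\{t\ge0:X_t\in\cT\},\qquad C_\cT=\sum_{x\in\cT}c_x,\qquad\pi_\cT(x)=c_x/C_\cT,\quad x\in\cT .
\]

\begin{lemma}\label{l:transit}
W.h.p., the following holds uniformly in $\cT$, in $s>0$, and in $\nu\in\{\nu_0\}\cup\{\nu_x:x\text{ deep}\}$. The law of $X_{T_\cT}$ under $P_\nu$ is within $o(1)$ of $\pi_\cT$ in total variation, and
\[
E_\nu\big[1-e^{-T_\cT/s}\big]\le\frac1{sC_\cT}\sum_{j\notin\cT}\tau_j+o(1).
\]
\end{lemma}

\begin{proof}
We have $C_\cT\le e^{(p+\eta)N+o(N)}\le N^{-5}e^{\beta aN}$. By Propositions~\ref{p:mix} and~\ref{p:exit}, every $f$ with $0\le f\le1$ and $\cE(f)\le C_\cT$ therefore satisfies
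\begin{equation}\label{e:avg}
\nu(f)=\sum_{x\in\cT}\pi_\cT(x)\,\nu_x(f)+o(1).
\end{equation}
Let $L$ be the generator of $X$, so that $\sum_j\tau_jLf(j)=0$ for every $f$.

For $\cT'\subset\cT$, take $f(j)=P_j[X_{T_\cT}\in\cT']$. By the Dirichlet principle, $\cE(f)\le\cE(\one_{\cT'})\le C_\cT$. Since $Lf=0$ off $\cT$, we have $\sum_{x\in\cT}c_x(\nu_x(f)-f(x))=0$. So the sum in \eqref{e:avg} equals $\pi_\cT(\cT')$, which is the first claim.

Next take $f(j)=E_j[e^{-T_\cT/s}]$. It minimizes $\cE(f)+s^{-1}\sum_{j\notin\cT}\tau_jf(j)^2$ among functions equal to one on $\cT$, so again $\cE(f)\le C_\cT$. The function $j\mapsto E_j[T_\cT]$ vanishes on $\cT$, and $L$ maps it to $-1$ off $\cT$. This gives $\sum_{x\in\cT}c_xE_{\nu_x}[T_\cT]=\sum_{j\notin\cT}\tau_j$. The second claim now follows from \eqref{e:avg} and $1-e^{-z}\le z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:aging}]
Fix $v\in(0,1)$ and $M\ge1$, and let $n=\lceil Mv^{-\alpha}\rceil$. The trajectory of $X$ alternates between \emph{transits} outside $\cT_v$, possibly of length zero, and \emph{sojourns} at single states of $\cT_v$. Let $x_1,x_2,\dots$ be these states, and let $vt_N\xi_k^N$ be the length of the $k$-th sojourn.

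By Lemma~\ref{l:transit} and the strong Markov property, $(x_1,\dots,x_n)$ is within $o(1)$ of an i.i.d.\ sample from $\pi_{\cT_v}$. Since $\max_x c_x=o(W_N)$, these states are distinct with probability tending to one. Given them, the sojourn lengths are independent exponentials with means $m_{x_k}$. By \eqref{e:tail}, $\pi_{\cT_v}[m_x\ge yvt_N]\to y^{-\alpha}$ for $y\ge1$. In particular $\lambda_{x_k}/N\to\bar u$. Moreover, $(\xi_k^N)_{k\le n}$ converges in law to i.i.d.\ variables $\xi_k$ whose tail is asymptotic to a constant times $y^{-\alpha}$.

Let $\mathcal R_v=\{v(\xi_1+\dots+\xi_k):k\ge0\}$. The Dynkin--Lamperti theorem \cite[Section~XIV.3]{Fel71} states that, for $0<s<s'$, the probability that $\mathcal R_v$ misses $[s,s']$ tends to $\Asl_\alpha(s/s')$ as $v\to0$. In this limit, the probability that $\mathcal R_v$ comes within $2\delta$ of $1$ or of $1+\theta$ is therefore small if $\delta$ is small. The probability that $v(\xi_1+\dots+\xi_n)\le2+\theta$ is at most $e^{-cM}$ for small $v$.

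Let $D$ be the total length of the first $n$ transits. By Lemma~\ref{l:transit} and \eqref{e:tail}, w.h.p.
\[
E_{\nu_0}\big[1-e^{-D/t_N}\big]\le\frac{3M}{t_NW_N}\sum_{j\notin\cT_v}\tau_j+o(1).
\]
By \eqref{e:small}, $D\le\delta t_N$ with probability close to one when $v$ is small and $N$ is large.

Outside these exceptional events, both $t_N$ and $(1+\theta)t_N$ fall in one of the first $n$ sojourns. They fall in the same sojourn exactly when no partial sum $v(\xi_1^N+\dots+\xi_k^N)$ lies in $[1,1+\theta]$. Otherwise the two states differ. Both claims follow by letting $N\to\infty$, then $v\to0$, and finally $M\to\infty$ and $\delta\to0$.
\end{proof}

Lemma~\ref{l:transit} also gives the time at which $X$ reaches its equilibrium law $\mu_{\rm eq}(j)=\tau_j/\tr e^{\beta H}$.

\begin{proposition}\label{p:eq}
If $t=e^{rN}$ with $r>\beta\beta_c-p$, then $\|P_{\nu_0}[X_t\in\cdot\,]-\mu_{\rm eq}\|_1\to0$ in $\PP$-probability.
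\end{proposition}

\begin{proof}
Fix any $\alpha\in(\alpha_0,\beta_c/\beta)$ in order to define the deep states, and let $o$ be the state with the largest eigenvalue. W.h.p.\ $\lambda_o\ge\max U=\beta_cN-o(N)$, and $\tr e^{\beta H}=e^{\beta\beta_cN+o(N)}$ in the glass phase by \cite{MW20}. By \eqref{e:shallow} and \eqref{e:u2}, the deep states carry all but $o(1)$ of $\mu_{\rm eq}$.

Lemma~\ref{l:transit} with $\cT=\{o\}$ shows that $T_{\{o\}}/t\to0$ in probability, under $P_{\nu_0}$ and uniformly under $P_{\nu_x}$ for deep $x$. All deep states have $m_x\le e^{(\beta\beta_c-p)N+o(N)}=o(t)$, so the same holds under $P_{\mu_{\rm eq}}$.

Let $q(s)=P_o[X_s=o]/\mu_{\rm eq}(o)-1$. By reversibility, $q$ is non-negative and decreasing, and $\|P_o[X_s\in\cdot\,]-\mu_{\rm eq}\|_1^2\le q(2s)$. Stationarity and the strong Markov property give
\[
1=E_{\mu_{\rm eq}}\big[e^{-T_{\{o\}}/t}\big]\int_0^\infty(1+q(st))\,e^{-s}\,ds .
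\]
Hence $q(t)=o(1)$, and the chain started from $o$ is close to equilibrium at all times $s\ge t/2$. We conclude by the strong Markov property at $T_{\{o\}}$.
\end{proof}

\section{Conclusion}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\bar\rho_t=\sum_jP_{\nu_0}[X_t=j]\kb{\psi_j}{\psi_j}$ be the diagonal part of $\rho_t$, and let $Q_*$ be the projection onto the deep states. At the times considered in Propositions~\ref{p:aging} and~\ref{p:eq}, $\tr(Q_*\rho_t)\to1$. Compressing by $Q_*$ thus changes $\rho_t$ and $\bar\rho_t$ by $o(1)$ in trace norm. The off-diagonal matrix units are eigenvectors of $\cL$, so
\[
Q_*(\rho_t-\bar\rho_t)Q_*=e^{t\cL}\big(Q_*(\rho_0-\bar\rho_0)Q_*\big).
\]
This has trace norm at most $2\|Q_*\Omega\|^2$, which is $O(1/N)$ because $u_2>\Gamma$ and $\|(H-\Gamma N)\Omega\|=\|U\Omega\|\le C\sqrt N$. Hence $\|\rho_t-\bar\rho_t\|_1\to0$ at these times.

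For deep $x$ we have $\|\psi_x-\delta_x\|\le CN^{-1/2}$. So the outcome of the first measurement at time $t_N$ has the law of $X_{t_N}$, up to $o(1)$ in total variation. Given a deep outcome $x$, the second measurement returns $x$ with probability $P_x[X_{\theta t_N}=x]+o(1)$. Therefore
\[
\Pi_N(t_N,(1+\theta)t_N)=P_{\nu_0}[X_{t_N}=X_{(1+\theta)t_N}]+o(1).
\]
Since $\|H\|\le CN$, both claims of (i) follow from Proposition~\ref{p:aging}.

For $r>\beta\beta_c-p$, part (ii) follows from Proposition~\ref{p:eq}. For $r<\beta\beta_c-p$, choose $\alpha\in(\alpha_0,\beta_c/\beta)$ with $r<\alpha\beta^2-p$. In the state $\rho_{t_N}$, the observable $H/N$ concentrates at $\alpha\beta<\beta_c$. In the state $\rho_{\rm eq}$ it concentrates at $\beta_c$, by the exponential Chebyshev inequality and the formula $\tr e^{\beta'H}=e^{\beta'\beta_cN+o(N)}$ for $\beta'$ near $\beta$. So $\frac12\|\rho_{t_N}-\rho_{\rm eq}\|_1\to1$. This distance is non-increasing in time, which completes the proof.
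\end{proof}

\appendix
\section{An explicit range of parameters}\label{s:app}

\begin{lemma}
If $\beta>\beta_c$, then \eqref{e:suff} implies \eqref{e:H}.
\end{lemma}

\begin{proof}
The inequality $h(\delta)+(1-\delta)\log y+\delta\log z\le\log(y+z)$ gives
\[
h(\delta)+\ell(s,\delta)+\ell(s',\delta)\le\log\cosh(\Gamma(s+s')),\qquad h(\delta)+\ell(s,\delta)\le\Gamma s .
\]
By the first bound and convexity in $s+s'$, we have $\Phi\le\max\{\beta u,p\}-u^2/2$. For $0<u\le\sqrt{\log2}$, this is smaller than $p$ by \eqref{e:suff}.

For $u\ge\sqrt{\log2}$, we add the non-negative quantity $h(\delta)-u^2/2$ to $\Phi$ and use the second bound twice. This gives $\Phi\le\beta\max\{u,\Gamma\}-u^2$. Here $\beta u-u^2<p$ by \eqref{e:suff}, and $\beta\Gamma-u^2\le\beta\Gamma-\log2<p$.
\end{proof}

\end{document}
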